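\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\rat}{{\mathbb{Q}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\langle {#1},{#2}\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\bv}{{\mathrm{bv}}\,}
\newcommand{\reg}[1]{{{#1}^{\mathrm{reg}}}}
\newcommand{\sng}[1]{{{#1}^{\mathrm{sing}}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{resF}{Result (Fujita \cite{f1,f2})}
\newtheorem*{resB}{Result (Brooks \cite{br})}
\newtheorem*{resR}{Result (Adian, Rabin \cite{ra}; see \cite[\S3]{mi})}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[One-sided extension is undecidable]{One-sided extension of CR functions on singular hypersurfaces is undecidable}
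\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for $n\ge5$ no algorithm decides whether the CR functions on a semialgebraic hypersurface in $\cx^n$ extend holomorphically to one side near a singular point. This holds even for complex cones which contain no complex hypersurface and have no two-sided support. Moreover, no recursively enumerable list of obstructions accounts for all non-extendable CR functions. Thus, unlike smooth hypersurfaces and quadratic cones, singular hypersurfaces admit no effective criterion for one-sided extension. The proof makes a given finitely presented group govern the analytic continuation of holomorphic functions from one side of the hypersurface.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Main Results}

This paper concerns the problem of recognizing, from the geometry of a real hypersurface $M\subset\cx^n$, whether its CR functions extend holomorphically to one side. One says that $M$ is {\em minimal} at $p$ if it contains no germ of a complex hypersurface through $p$. By a theorem of Tr\'epreau \cite{tr}, on a $\mathcal C^2$-smooth hypersurface all CR functions extend to one side near $p$ if and only if $M$ is minimal at $p$. Chirka \cite{ch} generalized this to continuous graphs. For a nonsingular real algebraic hypersurface the criterion can be checked by a finite computation, since the only candidate for the germ is the Segre variety of $p$.

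The singular case was taken up by Chakrabarti and Shafikov. They say that $M$ has {\em two-sided support} at $p$ if the closure of each side contains a germ of a complex hypersurface through $p$. In \cite{cs1} they proved that on a quadratic cone, one-sided extension holds precisely when there is no two-sided support. In \cite{cs2} they introduced subanalytic hypersurfaces and showed that minimality is then neither necessary nor sufficient for extension. They also isolated two obstructions, each of which produces non-extendable CR functions of any finite smoothness: a complex hypersurface which lies in $M$ and disconnects it, and a proper form of two-sided support.

It is natural to try to complete this list of obstructions to a necessary and sufficient condition. We show that this cannot be done in any effective way. Let $\mathcal M_n$ be the class of semialgebraic hypersurfaces $M\subset\cx^n$, defined over $\rat$, such that
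\begin{enumerate}
\item[(a)] $M$ is invariant under multiplication by complex scalars,
\item[(b)] $M$ is minimal at each of its points, and
\item[(c)] $M$ has no two-sided support at the origin.
\end{enumerate}
The word hypersurface is used in the sense of \cite{cs2}, which is recalled in \S\ref{sec-hyp}. A member of $\mathcal M_n$ is specified by a finite list of polynomial equations and inequalities with rational coefficients.

\begin{theorem}\label{thm-main}
Let $n\ge5$. There is no algorithm which, given $M\in\mathcal M_n$, halts if and only if there is a continuous CR function on $M$ near the origin that extends holomorphically to neither side. In particular, it is undecidable whether all continuous CR functions on a given $M\in\mathcal M_n$ extend to one side near the origin.
\end{theorem}

Consequently, {\em any list of obstructions whose presence can be confirmed by a finite computation misses some hypersurface with non-extendable CR functions.} Also, the criterion of \cite{cs1} does not carry over from quadratic cones to general cones.

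Theorem~\ref{thm-main} comes from the following correspondence between groups and hypersurfaces.

\begin{theorem}\label{thm-group}
Fix $r\ge2$. There is an algorithm which, given a finite presentation $\mathcal P$ of a group $G$ on $r$ generators, enumerates a family $\mathcal M(\mathcal P)\subset\mathcal M_5$ with the following properties.
\begin{enumerate}
\item[(i)] If $G$ is trivial, then each $M\in\mathcal M(\mathcal P)$ has a side to which every locally integrable CR function near the origin extends holomorphically.
\item[(ii)] If $G$ is not amenable, then there is an $M\in\mathcal M(\mathcal P)$ which carries, for every $m\ge0$, a CR function of class $\mathcal C^m$ near the origin that extends holomorphically to neither side.
\end{enumerate}
\end{theorem}

It follows that Theorem~\ref{thm-main} remains true for CR functions of class $L^1_{\rm loc}$, $L^\infty$ or $\mathcal C^m$ with $m<\infty$. Our method says nothing about $n\le4$, nor about the question on $\mathcal C^\infty$-smooth CR functions raised in \cite[\S4.2]{cs2}.

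The proof is based on a configuration $\Lambda\subset\pr^2\times\pr^2$ of affine lines, holomorphic discs and arcs, defined in Section~\ref{sec-conf}. The discs cover a compact curve $C$, but are placed over different points of the first factor. Liouville's theorem on the lines forces a function holomorphic near $\Lambda$ to continue to a Galois covering of $C$, and the arcs make the group of this covering a quotient of $G$. If $G$ is trivial, the covering is compact, and the function then extends everywhere (Section~\ref{sec-ext}). If $G$ is not amenable, the covering with group $G$ has a pseudoconvex neighbourhood, which carries a multiple-valued function (Section~\ref{sec-riem}). A birational map which contracts a hyperplane turns a neighbourhood of $\Lambda$ into one side of a cone in $\cx^5$. The contracted hyperplane makes the other side non-extendable as well (Section~\ref{sec-non-ext}).

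Several earlier ideas enter. Reduction to the triviality problem for groups goes back to Markov's work on the homeomorphism problem. The covering space of Section~\ref{sec-riem} is modelled on the fibre product subgroups of Mihailova \cite{mh}. Its pseudoconvex neighbourhood is built in the manner of Demailly's proof \cite{d2} of Siu's theorem. That schlicht domains can have complicated many-sheeted envelopes of holomorphy was shown by Forn\ae ss and Zame \cite{fz}.

\section{Hypersurfaces and Riemann domains}

\subsection{Semialgebraic hypersurfaces}\label{sec-hyp}
Following \cite{cs2}, a closed semialgebraic set $M$ is a {\em hypersurface} if it is locally separating. This means that each point of $M$ has arbitrarily small connected neighbourhoods which $M$ divides into exactly two components, with $M$ as their common boundary.

Let $\Omega\subset\pr^4$ be a connected open semialgebraic set with connected exterior and locally separating boundary. Let $\Omega^+$ and $\Omega^-$ be the cones in $\cx^5\setminus\{0\}$ over $\Omega$ and over its exterior. Then $M=\cx^5\setminus(\Omega^+\cup\Omega^-)$ is a hypersurface, which we call the {\em conical hypersurface with side $\Omega$}.

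\begin{lemma}\label{lem-decide}
There is an algorithm which decides whether a semialgebraic set $\Omega\subset\pr^4$, defined over $\rat$, is the side of a conical hypersurface that is minimal at every point.
\end{lemma}

\begin{proof}
By the local conic structure of semialgebraic sets, the topological conditions can be read off from a triangulation compatible with $\Omega$, and such a triangulation can be computed \cite{bpr}. One can also compute a real polynomial $\rho(\zeta,\overline\zeta)\not\equiv0$ vanishing on $M$. Let $d$ be its degree.

If $A\subset M$ is a small connected piece of a smooth complex hypersurface, then $\rho(\zeta,\overline w)=0$ for all $\zeta,w\in A$. Either $\rho(\cdot,\overline w)\not\equiv0$ for some $w\in A$, or all coefficients of $\rho(\cdot,\overline w)$ vanish for $w\in A$. In both cases $A$ lies in an algebraic hypersurface of degree at most $d$. Hence $M$ is somewhere non-minimal if and only if there are a holomorphic polynomial $h$ of degree at most $d$ and a point $p$ such that $h(p)=0$, $dh(p)\ne0$, and $\{h=0\}\subset M$ near $p$. This is decidable by the Tarski--Seidenberg theorem.
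\end{proof}

\subsection{CR functions}\label{sec-cr}
A function $f\in L^1_{\rm loc}(M)$ is {\em CR} if $\int_{\reg M}f\,\dbar\phi=0$ for all test forms $\phi$ of bidegree $(n,n-2)$. It {\em extends} to a side if on $\reg M$ it is the distributional boundary value of a function holomorphic on that side. We use two facts from \cite[\S\S3.3--3.4]{cs2}.

First, continuous boundary values of holomorphic functions are CR. Second, a CR function near the origin satisfies the jump formula
\begin{equation}\label{eq-jump}
f=\bv f^+-\bv f^-,
\end{equation}
where $f^\pm$ are holomorphic on the two sides in a ball about the origin. The functions $f^\pm$ are restrictions of a distribution on this ball. Hence on a smaller ball they have {\em polynomial growth}: they are bounded by a constant times a negative power of $\dist(\cdot,M)$.

\subsection{Riemann domains}
Throughout, $Y=\pr^2\times\pr^2$. A Riemann domain over $Y$ is {\em locally pseudoconvex} if its part over each sufficiently small ball is Stein. By Oka's theorem, its part over any Stein open set is then Stein. The domain of existence of a holomorphic section of a line bundle is locally pseudoconvex.

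\begin{resF}
A connected locally pseudoconvex Riemann domain over $\pr^2$ is either Stein or equal to $\pr^2$. A connected locally pseudoconvex Riemann domain over $Y$ is either Stein, or is the product of one of the two factors $\pr^2$ with a locally pseudoconvex domain over the other.
\end{resF}

The next lemma is a form of the familiar attachment of a handle of index one.

\begin{lemma}\label{lem-bridge}
Let $\mathcal D$ be a locally pseudoconvex Riemann domain over $Y$, possibly disconnected, and let $\gamma\subset Y$ be an embedded real analytic arc. Suppose that near each end point of $\gamma$ we are given a sheet of $\mathcal D$ with smooth strictly pseudoconvex boundary, which $\gamma$ leaves transversally at that point. Then $\mathcal D$ is contained in a locally pseudoconvex Riemann domain in which $\gamma$ lifts to an arc joining the two sheets. The added part lies over an arbitrarily small neighbourhood of $\gamma$.
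\end{lemma}

\begin{proof}
Choose holomorphic coordinates near $\gamma$, and let $D$ be the union of the two sheets near the end points. Let $B$ be the union of two small closed balls centred at the end points. Then $\overline D\cap B$ is polynomially convex and $K=(\overline D\cap B)\cup\gamma$ is contractible. By Stolzenberg's theorem \cite{st}, $K$ is polynomially convex.

Push $\partial D$ slightly outward near the end points, to get a strictly pseudoconvex $D_1\supset D$ which equals $D$ near $\partial B$. Take a neighbourhood $A$ of $\gamma$ with $\overline A\cap\overline D\subset D_1\cap\operatorname{int}B$. Then take a pseudoconvex neighbourhood $V$ of $K$ with $\overline V\cap\partial A\subset D_1\cap\operatorname{int}B$. The set which equals $V$ in $A$, equals $V\cap D_1$ in $B\setminus A$, and equals $D$ elsewhere, is open, locally pseudoconvex, and contains $D\cup\gamma$. Glue it to $\mathcal D$ along $D$.
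\end{proof}

\section{The configuration $\Lambda$}\label{sec-conf}

\subsection{A birational map}
Let $(x_0,x')$ and $(y_0,y')$, with $x',y'\in\cx^2$, be homogeneous coordinates on the factors of $Y$. Let $x=x'/x_0$ and $y=y'/y_0$ be the affine coordinates on $\cx^4\subset Y$. We write points of $\cx^5$ as $(z,t)$ with $z=(z',z'')\in\cx^2\times\cx^2$. Denote by $\ip{\cdot}{\cdot}$ the standard bilinear form on $\cx^2$, and set
\[
Q=\ip{z'}{z''},\qquad \sigma=x_0y_0\ip{x'}{y'}.
\]
The divisor $T=\{\sigma=0\}$ has the components $T_0=\{\ip{x'}{y'}=0\}$, $T_1=\{x_0=0\}$ and $T_2=\{y_0=0\}$. Define
\[
\Psi=\big(y_0x',\ x_0y',\ \ip{x'}{y'}\big),\qquad
\Phi(z,t)=\big((Q,tz'),\ (Q,tz'')\big).
\]
Then
\begin{equation}\label{eq-inverse}
\Psi\circ\Phi=tQ\cdot(z,t),\qquad \sigma\circ\Phi=t^2Q^3 .
\end{equation}
Thus $\Psi$ and $\Phi$ define mutually inverse birational maps between $Y$ and $\pr^4$, which identify $Y\setminus T$ with $\{tQ\ne0\}$. In affine coordinates $\Phi(z,t)=tz/Q$, so $\Phi$ contracts the hyperplane $\{t=0\}$ to the origin of $\cx^4$. The map $\Psi$ is regular outside the origin and $T_1\cap T_2$.

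Near a point of $T_1\setminus(T_0\cup T_2)$ we use as coordinates on $Y$ the functions $\zeta=x'/\ip{x'}{y}$, $s=x_0/\ip{x'}{y}$ and a suitable component $\mu$ of $y$. In the chart $t=1$ of $\pr^4$ we use $z'$, $Q$ and the corresponding component of $z''$. Then $\Psi$ takes the form
\begin{equation}\label{eq-blow}
(\zeta,s,\mu)\mapsto(\zeta,s,s\mu).
\end{equation}
The same normal form holds along $T_2$, by symmetry.

\subsection{Definition of $\Lambda$}\label{sec-lambda}
All objects chosen below are semialgebraic and defined over $\rat$. Only the arcs $\alpha_i$ depend on the presentation $\mathcal P$.

Fix a smooth curve $C=\{q=0\}$ of degree $e$ and genus at least $r$ in the second factor of $Y$. Slightly enlarging the dual cells of a triangulation, we obtain closed discs $D_1,\dots,D_N\subset C$ whose interiors cover $C$, and such that every non-empty intersection $D_j\cap D_k$ is connected. We write $j\sim k$ if $j\ne k$ and $D_j\cap D_k\ne\emptyset$. Choose $b_k\in\operatorname{int}D_k$ lying in no other disc.

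In the affine part of the first factor choose lines $\ell_k=\{h_k=0\}$, $1\le k\le N$, no two parallel and no three concurrent. Let $p_{jk}=\ell_j\cap\ell_k$, and let $\infty_k$ be the point at infinity of $\ell_k$. Put
\[
P=h_1\cdots h_N,\qquad S=\{P=0\}\times C\subset\cx^2\times\pr^2 .
\]

Fix a finite graph in $(C\cap\cx^2)\setminus\{b_1\}$ which carries $\pi_1(C)$, and a path joining $b_1$ to it. Since $\pi_1(C)$ maps onto the free group of rank $r$, we can compute from $\mathcal P$ loops $\gamma_1,\gamma_2,\dots$, finite in number, such that
\begin{equation}\label{eq-G}
G=\pi_1(C,b_1)/\langle\!\langle\gamma_1,\gamma_2,\dots\rangle\!\rangle .
\end{equation}
Each $\gamma_i$ goes out along the path, runs in the graph, and returns along the path. Fix a small disc in $\ell_1$ which contains no point $p_{jk}$, and such that $\ip xy\neq0$ whenever $x$ is in this disc and $y$ is on the graph or the path. Choose disjoint segments $\xi_i$ in this disc, and let $\alpha_i=(\xi_i,\gamma_i)$. These are disjoint arcs in $(\ell_1\times C)\setminus T$ which meet $\ell_1\times\{b_1\}$ exactly at their end points. Set
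\[
\Lambda_1=\bigcup_k\big(\ell_k\times\{b_k\}\big)\ \cup\ \bigcup_{j\sim k}\big(\{p_{jk}\}\times(D_j\cup D_k)\big)\ \cup\ \bigcup_i\alpha_i\ \subset\ S .
\]

Next write a projective line $L$ in the first factor as a union of two closed round discs $L'$ and $L''$ which meet in an annulus. Choose $x^*\in L'\cap L''$ and distinct points $b',b''\in\cx^2\setminus C$. Let $\Lambda$ be the union of $\Lambda_1$, the discs $L'\times\{b'\}$ and $L''\times\{b''\}$, the segment $\{x^*\}\times[b',b'']$, and a segment in $\cx^4$ from $\ell_2\times\{b_2\}$ to $L'\times\{b'\}$. The set $\Lambda$ is connected. Its closure $\overline\Lambda$ is obtained by adding the points $c_k=(\infty_k,b_k)$.

We make the choices in general position, so that the following hold.
\begin{enumerate}
\item[(G1)] The two segments miss $T$, and meet the rest of $\Lambda$ only at their end points.
\item[(G2)] The set $\overline\Lambda\cap T$ is finite, and each of its points lies on only one $T_i$. Its points on $T_0$ lie on distinct rays from the origin, and are different from the origin. Its points on $T_1\cup T_2$ have distinct images under $\Psi$.
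\item[(G3)] The restriction of $\zeta$ to $\{\infty_k\}\times C$ is an immersion at $c_k$.
\end{enumerate}
For small $\delta>0$ let $\Delta_k=\{y\in C:\abs{y-b_k}\le\delta\}$, and put
\[
\Lambda^\delta=\Lambda\cup\bigcup_k(\ell_k\times\Delta_k).
\]
By (G2), the set $\Lambda^\delta\cap T$ is compact when $\delta$ is small.

\subsection{Adapted hypersurfaces}
\begin{defn}\label{def-adapted}
A conical hypersurface with side $\Omega$ is {\em adapted} to $\mathcal P$ if
\begin{enumerate}
\item[(A1)] for some $\delta>0$ there is a neighbourhood $U$ of $\Lambda^\delta$ in $Y$ such that $\Psi(U\setminus T)\subset\Omega$, and
\item[(A2)] $\Omega$ meets both $\{t=0\}$ and $\{Q=0\}$.
\end{enumerate}
The family $\mathcal M(\mathcal P)$ consists of all adapted conical hypersurfaces which are defined over $\rat$ and minimal at every point.
\end{defn}

Condition (A1) says that, for some $\delta$, every point of $\Lambda^\delta$ is the centre of a ball $B$ with $\Psi(B\setminus T)\subset\Omega$. So both conditions are first-order, and $\mathcal M(\mathcal P)$ can be enumerated by Lemma~\ref{lem-decide}. We show in \S\ref{sec-hom} that its members have no two-sided support.

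\section{Extension of CR functions: Proof of Theorem~\ref{thm-group}(i)}\label{sec-ext}

\subsection{Continuation from a neighbourhood of $\Lambda$}
Let $\pi:E\to Y$ be a locally pseudoconvex Riemann domain, and let $\ell$ be an affine line in the first factor.

\begin{lemma}\label{lem-liouville}
Let $E_0$ be a connected component of $\pi^{-1}(\ell\times C)$. If $\pi$ has a section with values in $E_0$ over $\ell\times\Delta$ for some open disc $\Delta\subset C$, then $E_0=\ell\times R$, where $R$ is a connected Riemann domain over $C$.
\end{lemma}

\begin{proof}
Call a point of $E_0$ {\em good} if it lies on a section over a set of the form $\ell\times\Delta$. The good points form a non-empty open set, and it suffices to show that this set is closed.

Let $a$ be a limit of good points. Choose a local coordinate $\eta$ on $C$, vanishing at the projection of $a$, and a disc $O\subset\ell$, such that $a$ lies on a section over $O\times\{\abs\eta<2\}$. Take a good point on this section with $\eta=\eta_0$, where $\abs{\eta_0}<1/2$. The line $\ell\times\{\eta_0\}$ has a lift through this point. For $x\in\ell$ let $\varrho(x)\le1$ be the largest radius such that the disc $\{x\}\times\{\abs{\eta-\eta_0}<\varrho(x)\}$ has a lift centred on the lifted line.

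The part of $E_0$ over $\ell\times\{\abs\eta<2\}$ is Stein, so $-\log\varrho$ is subharmonic on $\ell\cong\cx$. It is bounded above since our point is good, and therefore it is constant. It vanishes on $O$, so $\varrho\equiv1$. This gives a section over $\ell\times\{\abs{\eta-\eta_0}<1\}$ which passes through $a$.
\end{proof}

\begin{prop}\label{prop-cont}
Let $F$ be a holomorphic section of a line bundle $\mathcal O(a,a)$ on a connected neighbourhood $U$ of $\Lambda^\delta$. If $G$ is trivial, or if $F$ is rational, then $F$ extends holomorphically to $Y$.
\end{prop}

\begin{proof}
Let $\pi:E\to Y$ be the domain of existence of $F$. We regard $U$ as a subset of $E$. By Lemma~\ref{lem-liouville}, the component of $\pi^{-1}(\ell_k\times C)$ containing $\ell_k\times\Delta_k$ has the form $\ell_k\times R_k$. The line $\ell_k\times\{b_k\}\subset U$ determines a base point of $R_k$.

Let $j\sim k$. Then $\{p_{jk}\}\times R_j$ and $\{p_{jk}\}\times R_k$ are connected components of $\pi^{-1}(\{p_{jk}\}\times C)$. Both contain the set $\{p_{jk}\}\times(D_j\cup D_k)\subset U$, so they coincide. This has two consequences. First, $R_k\to C$ has a section $s_k$ over $D_k$ through the base point. Second, there is an isomorphism $R_j\to R_k$ over $C$ under which $s_j$ and $s_k$ agree over $D_j\cap D_k$.

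Since $C$ is connected, we may identify every $R_k$ with $R=R_1$. Let $A$ be the group of automorphisms of $R$ over $C$. The $s_k$ are now sections of $R$, and any two of them differ over their common domain by an element of $A$. Therefore the union of the sets $g\big(s_k(\operatorname{int}D_k)\big)$, $g\in A$, $1\le k\le N$, is an unbranched covering of $C$ on whose fibres $A$ acts transitively. Being a covering of $C$, this union is closed as well as open in $R$, so it equals $R$. Thus $R\to C$ is a Galois covering.

The arc $\alpha_i\subset U$ begins and ends on $\ell_1\times\{b_1\}$, so $\gamma_i$ lifts to a closed loop in $R$. By \eqref{eq-G}, the group of the covering is a quotient of $G$. If $G$ is trivial, we get $R=C$. If $F$ is rational, then $\pi$ is injective, and again $R=C$.

So $E$ contains a compact curve $\{x\}\times C$, and is not Stein. By Fujita's theorem, $E=E'\times\pr^2$ or $E=\pr^2\times E''$. In the second case $E''$ contains $C$, and hence $E''=\pr^2$. Thus $E=E'\times\pr^2$ in either case.

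The discs $L'\times\{b'\}$ and $L''\times\{b''\}$ give sections of $E'$ over $L'$ and $L''$. These agree at $x^*$, because $\{x^*\}\times[b',b'']\subset U$. Hence they agree on the annulus $L'\cap L''$, and $E'$ contains the compact curve $L$. It follows that $E'=\pr^2$ and $E=Y$.
\end{proof}

\subsection{Homogeneous functions}\label{sec-hom}
\begin{prop}\label{prop-hom}
Let $M$ be adapted to $\mathcal P$. Let $f$ be a holomorphic function on $\Omega^+$, homogeneous of degree $d\in\mathbb Z$, and of polynomial growth on the unit sphere. If $G$ is trivial, or if $f$ is rational, then $f$ is a polynomial.
\end{prop}

\begin{proof}
Take $\delta$ and $U$ as in (A1), with $\delta$ small. The function $f\circ\Psi$ is a holomorphic section of $\mathcal O(d,d)$ on $U\setminus T$. Let $U'\subset U$ be a compact semialgebraic neighbourhood of $\Lambda^\delta\cap T$ on which $\Psi$ is regular. The function $\dist(\Psi(\cdot),\partial\Omega)$ is positive, continuous and semialgebraic on $U'\setminus T$. By \L ojasiewicz's inequality, it is bounded below there by a constant times a power of the Fubini--Study norm of $\sigma$. So for large $k$ the section $F=\sigma^k\,(f\circ\Psi)$ is bounded on $U'\setminus T$, and it is therefore holomorphic in a neighbourhood of $\Lambda^\delta$.

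By Proposition~\ref{prop-cont}, $F$ is a bihomogeneous polynomial. By \eqref{eq-inverse} and the connectedness of $\Omega^+$,
\[
(t^2Q^3)^k\,(tQ)^d\,f=F\circ\Phi\quad\text{on }\Omega^+ .
\]
Thus $f$ is rational, and its only possible poles are the irreducible hypersurfaces $\{t=0\}$ and $\{Q=0\}$. By (A2), neither of them is a pole.
\end{proof}

Suppose that $\overline{\Omega^-}$ contains a germ of a complex hypersurface through the origin. Then it also contains the tangent cone of this germ, which is the zero set of a non-constant homogeneous polynomial $h$. The function $1/h$ is holomorphic on $\Omega^+$ and has polynomial growth, contrary to Proposition~\ref{prop-hom}. So an adapted hypersurface has no two-sided support, whatever $G$ may be, and $\mathcal M(\mathcal P)\subset\mathcal M_5$.

\subsection{Proof of Theorem~\ref{thm-group}(i)}\label{sec-proof-i}
Let $f$ be a CR function near the origin, and let $f^\pm$ be as in \eqref{eq-jump}. Expanding $f^+$ in Laurent series on the punctured complex lines in $\Omega^+$, we get $f^+=\sum_{d\in\mathbb Z}f_d$, where $f_d$ is holomorphic on $\Omega^+$ and homogeneous of degree $d$. Each $f_d$ is an average of rotations of $f^+$, so it has polynomial growth. By Proposition~\ref{prop-hom}, $f_d$ is a polynomial. In particular $f_d=0$ for $d<0$.

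On a small closed ball in $\Omega^+$ near the origin, the $f_d$ are uniformly bounded. By Bernstein's inequality, there is a constant $A$ such that $\abs{f_d}\le A^{d+1}$ on the unit ball of $\cx^5$. Hence $\sum f_d$ converges near the origin, and $f^+$ extends to a full neighbourhood of it. By \eqref{eq-jump}, $f^+-f^-$ is a holomorphic extension of $f$ to the side $\Omega^-$. \qed

\section{A Riemann domain associated with $G$}\label{sec-riem}

In this section and the next, $G$ is not amenable. Let $\tilde C\to C$ be the Galois covering with group $G$ given by \eqref{eq-G}. Let $W$ be a tubular neighbourhood of $C$ in $\pr^2$, and $\tilde W\to W$ the corresponding covering. We write $\omega=dd^c\log(\abs{y_0}^2+\abs{y'}^2)$ for the Fubini--Study form, and $\norm{\cdot}$ for Fubini--Study norms of sections. Derivatives on $\tilde W$ are measured in the metric lifted from $W$.

\subsection{A weight on the covering}
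\begin{resB}
On a Galois covering of a compact Riemannian manifold with non-amenable group, the bottom of the $L^2$ spectrum of $-\Delta$ is positive.
\end{resB}

\begin{lemma}\label{lem-weight}
After shrinking $W$, there is a smooth function $v\ge0$ on $\tilde W$ with bounded first and second derivatives, such that $dd^cv\ge(e+2)\,\omega$ and $v\circ g-v$ is bounded for each $g\in G$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ below the spectrum of $-\Delta$ on $\tilde C$, and a smooth compactly supported function $\theta\ge0$, $\theta\not\equiv0$. The function
\[
\phi_0=\int_0^\infty \exp(\lambda\tau)\exp(\tau\Delta)\theta\,d\tau
\]
is positive and square integrable, and $\Delta\phi_0+\lambda\phi_0=-\theta$. As $\tilde C$ has bounded geometry, elliptic estimates show that $\phi_0$ is bounded. Together with Harnack's inequality they give $\abs{\nabla^j\phi_0}\le A_j\phi_0$ for every $j$.

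Let $\abs g$ be a word length on $G$, and take $\beta$ so large that $\sum_g\exp(-\beta\abs g)<\infty$. The function
\[
\phi=\sum_{g\in G}\exp(-\beta\abs g)\,\phi_0\circ g
\]
is bounded, and satisfies $\Delta\phi+\lambda\phi\le0$ and $\abs{\nabla^j\phi}\le A_j\phi$. Moreover, $\phi\circ g\le\exp(\beta\abs g)\,\phi$ for all $g\in G$. Hence $u=-\log\phi$ is bounded below, its derivatives of each positive order are bounded, $u\circ g-u$ is bounded for each $g$, and
\[
\Delta u=-\frac{\Delta\phi}{\phi}+\frac{\abs{\nabla\phi}^2}{\phi^2}\ge\lambda .
\]

Extend $u$ to $\tilde W$ by the lift of a smooth retraction $W\to C$. At points of $\tilde C$, the Levi form of $u$ is bounded, and is uniformly positive on $T\tilde C$. The Levi form of $\norm q^2$ at these points is non-negative, with kernel $T\tilde C$. Choosing first $A$ and then $B$ large, we find that $v=Au+B\norm q^2+\mathrm{const}$ satisfies $dd^cv\ge(e+3)\,\omega$ along $\tilde C$. The third derivatives of $v$ are bounded, so the required inequality holds once $W$ is thin enough.
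\end{proof}

\subsection{A pseudoconvex neighbourhood of a covering of $S$}\label{sec-D}
Choose $\varrho>0$ so that no three of the strips $O_k=\{\abs{h_k}<2\varrho\}\subset\cx^2$ have a common point. The sets $O_j\cap O_k$, $j\neq k$, are bounded. Fix lifts $\tilde D_k\subset\tilde C$ of the discs $D_k$. For $j\sim k$ let $g_{jk}\in G$ be the element such that $g_{jk}\tilde D_k$ meets $\tilde D_j$. For the remaining pairs put $g_{jk}=1$.

Glue the charts $O_k\times\tilde W$ by identifying the point $(x,y)$ of the $k$-th chart with the point $(x,g_{jk}y)$ of the $j$-th chart, for $x\in O_j\cap O_k$. There are no triple overlaps, so we obtain a covering space of $(\bigcup O_k)\times W$. Let $\mathcal X$ be its part over $O\times W$, where $O=\{\min_k\abs{h_k}<\varrho\}$. The preimage $\tilde S\subset\mathcal X$ of $S$ is connected.

The set $\Lambda_1$ lifts to $\tilde S$. Indeed, lift $\ell_k\times\{b_k\}$ to the $k$-th chart, using the point of $\tilde D_k$ over $b_k$. Lift $\{p_{jk}\}\times(D_j\cup D_k)$ to $\{p_{jk}\}\times(\tilde D_j\cup g_{jk}\tilde D_k)$ in the $j$-th chart. The arcs $\alpha_i$ lift to the first chart with both ends on the lifted line, since $\gamma_i$ is trivial in $G$.

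Let $\chi\ge0$ be a smooth function on $\cx$, supported in the open disc of radius $2\varrho$ and equal to $1$ on the disc of radius $\varrho$. The functions $\chi_k=\chi(h_k)/\sum_j\chi(h_j)$ form a partition of unity on $O$. Their derivatives are bounded and vanish outside a bounded set. Let $v_k$ be the function $v(y)$ in the $k$-th chart, and put $\psi=\sum\chi_kv_k\ge0$ on $\mathcal X$.

By Lemma~\ref{lem-weight}, the differences $v_j-v_k$ are bounded together with their first derivatives. Only these differences occur in the terms of $dd^c\psi$ which involve derivatives of the $\chi_k$. Hence there is a constant $K_0>0$ such that
\[
dd^c\psi\ge(e+1)\,\omega-K_0\,dd^c\log(1+\abs x^2).
\]
Also $dd^c\log(\abs P^2+\norm q^2)\ge-e\,\omega$. Therefore
\[
\Theta=\big(\abs{P(x)}^2+\norm{q(y)}^2\big)\,(1+\abs x^2)^{K_0+1}\exp\psi
\]
is smooth on $\mathcal X$, vanishes exactly on $\tilde S$, and $\log\Theta$ is strictly plurisubharmonic off $\tilde S$. Put $\mathcal D_\e=\{\Theta<\e\}$.

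On $\mathcal D_\e$ we have $\abs P^2+\norm q^2<\e$. So for small $\e$, the closure in $\cx^2\times\pr^2$ of the projection of $\mathcal D_\e$ lies in $O\times W$. Thus $\mathcal D_\e$ is locally pseudoconvex over $\cx^2\times\pr^2$. It is also locally pseudoconvex over $Y$, because the complement of $T_1$ in a small ball is Stein.

For $x\in O_k$ large and $y$ near the lift of $b_k$, the function $\psi$ is bounded. Hence, for large $K$ and $R$ and small $\delta_0$, the {\em horns}
\[
H_k=\big\{\abs x>R,\ \ \abs{y-b_k}<\delta_0,\ \ \abs{h_k(x)}+\norm{q(y)}<\abs x^{-K}\big\}
\]
lift to $\mathcal D_\e$, compatibly with the lift of $\Lambda_1$. After increasing $K$ and $R$ and decreasing $\delta_0$, the distance from a point of the lifted horn to the boundary of $\mathcal D_\e$ is at least a constant times a negative power of $\abs x$.

\subsection{A non-rational section}
We now add some arcs to $\Lambda$. They are needed in Section~\ref{sec-non-ext} to obtain local separation and (A2). Fix a point $p^*\in\pr^4$ at which $Q=0$, while $t$, $z'$ and $z''$ are all non-zero. The map $\Phi$ is regular at $p^*$. Choose a generic real analytic arc $\alpha^*$ from $\Psi(\Lambda_1\setminus T)$ to $p^*$, lying in $\{tQ\ne0\}$ except for the end point $p^*$. Let $\Lambda^\sharp$ be the union of $\Lambda$, the arc $\Phi(\alpha^*)$, and the segments joining the origin of $\cx^4$ to the points of $\Lambda\cap T_0$. These segments lie in $T_0$. By (G2), the added arcs meet one another and $\Lambda$ only at their end points.

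\begin{prop}\label{prop-section}
There are an open semialgebraic set $\mathcal U\subset Y$, containing $\Lambda^\sharp$ and horns $H_1,\dots,H_N$, and a holomorphic section $F$ of some $\mathcal O(a,a)$ on $\mathcal U$, such that $F$ does not coincide with a rational section on any open set, and
\begin{equation}\label{eq-growth}
\norm F\le A(1+\abs x)^{K_1}
\end{equation}
for some constants $A$ and $K_1$.
\end{prop}

\begin{proof}
Form the disjoint union of $\mathcal D_\e$, thin strictly pseudoconvex neighbourhoods of the discs $L'\times\{b'\}$ and $L''\times\{b''\}$, and small balls about the origin and about $\Phi(p^*)$. The rest of $\Lambda^\sharp$ consists of finitely many real analytic arcs, each of which starts in one of these pieces and ends in another.

Take $\e$ and the other pieces small and generic. Then each arc, followed from either end, leaves the corresponding piece transversally after a short time, at a smooth strictly pseudoconvex boundary point. Apply Lemma~\ref{lem-bridge} to the middle parts of the arcs, one after another. We obtain a connected locally pseudoconvex Riemann domain $\mathcal D$ over $Y$ which contains $\tilde S$, and to which $\Lambda^\sharp$ and the horns lift.

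Since $G\ne1$, there are distinct points $a_1,a_2\in\tilde S$ over the same point of $Y$. By Fujita's theorem, $\mathcal D$ has a plurisubharmonic exhaustion function, so the $L^2$ estimates for $\dbar$ apply to it \cite{d1}. For large $a$, the bundle $\mathcal O(a,a)$ has a metric of large positive curvature which is smooth except for a non-integrable logarithmic pole at the common projection of $a_1$ and $a_2$. Correct a cut-off local section near $a_1$ by solving $\dbar$ with this metric. This gives a square integrable holomorphic section $F$ on $\mathcal D$ with $F(a_1)\ne0$ and $F(a_2)=0$. By the identity theorem, $F$ is nowhere rational.

Let $\mathcal U$ be the union of the horns and a small neighbourhood of the compact set $\Lambda^\sharp\setminus\bigcup H_k$. It lifts to $\mathcal D$. The section $F$ is bounded on that neighbourhood. On the horns, \eqref{eq-growth} follows from the mean value inequality and the estimate of the boundary distance in \S\ref{sec-D}.
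\end{proof}

\section{Non-extendable CR functions: Proof of Theorem~\ref{thm-group}(ii)}\label{sec-non-ext}

\subsection{Construction of the hypersurface}
\begin{prop}\label{prop-M}
There is an $M\in\mathcal M(\mathcal P)$, with side $\Omega$, such that
\begin{enumerate}
\item $\Omega$ contains $\{\abs t\abs z<c\abs Q\}$ for some $c>0$, and
\item $\Phi$ is regular, with values in $\mathcal U$, on $\Omega$ and on $\overline\Omega\setminus\{Q=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We build $\Omega$ from pieces of three kinds.

{\em The piece around $\{t=0\}$.} Surround each segment from the origin to a point of $\Lambda\cap T_0$ by a thin open ellipsoid whose closure lies in $\mathcal U$. The union $\mathcal S\subset\cx^4$ of these ellipsoids is star-shaped about the origin, with a continuous gauge function. Put
\[
\Omega_0=\{[z:t]:\ Q\ne0,\ tz/Q\in\mathcal S\}.
\]
We call $\{t=Q=0\}$ the {\em edge} of $\Omega_0$.

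{\em Cusps.} For each point $c\in\overline\Lambda\cap(T_1\cup T_2)$ we take a set
\[
\Omega_c=\big\{s\ne0,\ \ \abs s^2+\abs\eta^2+\abs{\nu/s^\kappa}^2<\e^2\big\},
\]
where $(s,\eta,\nu)$ are holomorphic coordinates centred at $\Psi(c)$, with $s$ as in \eqref{eq-blow}. Its edge is $\{s=0,\ \nu=0,\ \abs\eta\le\e\}$. The coordinates are chosen as follows.

If $c\in\Lambda$, take $\eta=\zeta-\zeta(c)$, $\nu=s\mu-s\mu(c)$ and $\kappa=1$. Then $\Omega_c$ is the image under $\Psi$ of a small ball about $c$ with $T$ removed.

If $c=c_k$, then by (G3), after an affine change of $\zeta=(\zeta_1,\zeta_2)$, the surface $\overline S$ is given near $c$ by equations $\zeta_2=\varphi_1(s,\zeta_1)$ and $\mu=\varphi_2(s,\zeta_1)$. Take $\eta=\zeta_1$ and $\nu=(\zeta_2-\varphi_1,\ s\mu-s\varphi_2)$. The cusp then contains the image of the part of $S$ near $c$. Points of $\Phi(\Omega_c)$ lie within $O(\abs s^{\kappa-1})$ of $\overline S$, and $\abs x$ is comparable to $1/\abs s$ there. So for large $\kappa$ and small $\e$, the map $\Phi$ sends the closure of the cusp, minus its edge, into $H_k$.

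By (G2), for small $\e$ the closures of the cusps are disjoint from one another and from $\overline{\Omega_0}$. Let $Z$ be the union of all the edges. It lies in $\{Q=0\}$, and has complex codimension at least two.

{\em Balls.} The part of $\Psi(\Lambda\setminus T)\cup\alpha^*$ not yet covered is compact and disjoint from $Z$. Cover it by finitely many small balls whose closures miss $Z$ and are mapped regularly by $\Phi$ into $\mathcal U$.

Let $\Omega'$ be the union of all these pieces. It is connected. It satisfies (A1) for small $\delta$, by compactness and the choice of the pieces at the points of $\overline\Lambda\cap T$. It satisfies (A2), since it contains $p^*$ and $\{t=0\}\setminus Z$. Properties (1) and (2) hold by construction. By Sard's theorem, after a slight change of the sizes of the ellipsoids, cusps and balls, their boundaries are in general position outside $Z$.

If the exterior of $\Omega'$ is disconnected, join its components by finitely many disjoint smooth algebraic arcs in $\{tQ\neq0\}$. We choose them to cross $\partial\Omega'$ transversally at smooth points, and to miss $\Psi(\Lambda^\delta\setminus T)$, which has real codimension four. Let $\Omega$ be obtained from $\Omega'$ by removing thin closed tubes about these arcs. Then $\Omega$ and its exterior are connected, and all the properties above persist. The choices involve only open conditions, so $\Omega$ can be taken to be defined over $\rat$.

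We check that $\partial\Omega$ is locally separating. Outside $Z$, either $\Omega$ or its exterior is locally diffeomorphic to a product of a Euclidean space and an orthant. Near a point of $\{t=Q=0\}$, the functions $t$ and $Q$ are part of a coordinate system, and $\Omega=\Omega_0$. Since $\mathcal S$ is star-shaped, a radial change of the variable $t$ takes $\Omega_0$ to $\{\abs t<\abs Q\}$, whose boundary is locally separating. Near the edge of a cusp, $\Omega$ is given by
\[
\abs\nu^2<\abs s^{2\kappa}\,(\e^2-\abs s^2-\abs\eta^2).
\]
This is a bundle of balls over the set $\{s\ne0,\ \abs s^2+\abs\eta^2<\e^2\}$, which is locally connected at its boundary points. Any point of the exterior can be joined to the region where $\abs\nu$ is relatively large by increasing $\abs\nu$. So both sides are locally connected there too, with common boundary $\partial\Omega$.

Finally, $\partial\Omega\setminus Z$ lies in a finite union of strictly pseudoconvex hypersurfaces. For a cusp this is seen in the coordinates $(s,\eta,\nu/s^\kappa)$. The cones over these hypersurfaces have non-zero Levi form. A germ of a complex hypersurface in $M$ would have an open piece in one of these cones, which is impossible. So $M$ is minimal at every point.
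\end{proof}

\subsection{Proof of Theorem~\ref{thm-group}(ii)}\label{sec-proof-ii}
Let $M$ be as in Proposition~\ref{prop-M}, and let $F$ be as in Proposition~\ref{prop-section}. For a large integer $k$ define the homogeneous holomorphic functions
\[
f^+=Q^k\,(F\circ\Phi)\ \text{ on }\Omega^+,\qquad f^-=Q^k/t\ \text{ on }\Omega^- .
\]
On the unit sphere we have $\abs x\le1/\abs Q$. By \eqref{eq-growth} and Proposition~\ref{prop-M}, each of the functions $F\circ\Phi$ and $1/t$ is holomorphic on an open semialgebraic cone containing $\overline{\Omega^\pm}\setminus\{Q=0\}$, for the respective sign. There it is bounded near the origin by a constant times a negative power of $\abs Q$. Hence for large $k$ the functions $f^\pm$ extend continuously to $\overline{\Omega^\pm}$, with the value zero where $Q=0$. By \S\ref{sec-cr},
\[
f=(f^+-f^-)|_M
\]
is a continuous CR function.

Given $m$, we can make $f$ of class $\mathcal C^m$ by increasing $k$. To see this, remove $\{Q=0\}$ from the two larger cones. By \cite[Lemma~3]{cs2}, we may cut off $F\circ\Phi$ and $1/t$ inside these cones by functions equal to $1$ on $\overline{\Omega^\pm}\setminus\{Q=0\}$. By the same lemma, the Cauchy estimates and \L ojasiewicz's inequality, the derivatives of order at most $m$ of the products are bounded by a constant times a negative power of $\abs Q$. Multiplication by a high power of $Q$ then gives $\mathcal C^m$ functions near the origin of $\cx^5$.

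Suppose that $f$ extends to a function $g$ holomorphic on $\Omega^+$ near the origin. On $\reg M$, the function $f^+-g$ has the same boundary values as $Q^k/t$. By boundary uniqueness and the connectedness of $\Omega^+$ near the origin, $f^+-g=Q^k/t$ there. This is impossible, because $\Omega^+$ contains points arbitrarily close to the origin with $t=0$ and $Q\ne0$.

Suppose instead that $f$ extends to a function $g$ holomorphic on $\Omega^-$ near the origin. Then $f^+$ and $g+f^-$ have the same boundary values on $\reg M$, and together they define a holomorphic function near the origin outside $\sng M$. The set $\sng M$ is semialgebraic, has real codimension at least two, and contains no germ of a complex hypersurface. Such a set is removable. Indeed, outside a closed semialgebraic subset of codimension at least three it is a generic submanifold, to which Hartogs' theorem applies, and closed sets of codimension at least three are removable as well. So $f^+$ extends to a neighbourhood of the origin. Being homogeneous, it is a polynomial. But then $F$ is rational on an open set, contrary to Proposition~\ref{prop-section}. \qed

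\section{Proof of Theorem~\ref{thm-main}}

We use the following standard form of the unsolvability of the triviality problem. It is obtained by applying the Adian--Rabin construction to a fixed finitely presented group which has unsolvable word problem and contains a free group of rank two.

\begin{resR}
There are an integer $r$ and a computable sequence $\mathcal P_j$ of finite presentations on $r$ generators with the following properties. Each of the presented groups $G_j$ is either trivial or contains a free group of rank two. The set $\{j:G_j\ne1\}$ is not recursively enumerable.
\end{resR}

Let $n=5$, and suppose that an algorithm as in Theorem~\ref{thm-main} exists. Given $j$, enumerate $\mathcal M(\mathcal P_j)\subset\mathcal M_5$, and run the algorithm on all its members in parallel. If $G_j$ is trivial, none of these runs halts, by Theorem~\ref{thm-group}(i). If $G_j$ is non-trivial, then it is not amenable, and one of the runs halts by Theorem~\ref{thm-group}(ii). Thus $\{j:G_j\ne1\}$ is recursively enumerable, which is a contradiction.

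For $n>5$, replace each $M\in\mathcal M(\mathcal P_j)$ by $M\times\cx^{n-5}$, with additional coordinates $w$. The product is minimal at every point. A polynomial without zeros on $\Omega^+\times\cx^{n-5}$ does not depend on $w$, so the argument of \S\ref{sec-hom} shows that the product has no two-sided support. Hence it belongs to $\mathcal M_n$.

In \S\ref{sec-proof-i} we now expand $f^+$ also in powers of $w$. Each coefficient is a polynomial in $(z,t)$ by Proposition~\ref{prop-hom}, and the series converges near the origin for the same reason as before. The argument of \S\ref{sec-proof-ii} applies without change to the same functions $f^\pm$, regarded as independent of $w$. So both parts of Theorem~\ref{thm-group} hold for the products, and the proof ends as for $n=5$. \qed

\end{document}
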